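\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\N}}
\newcommand{\sk}{\N^{<\N}}
\newcommand{\baire}{\N^{\N}}
\newcommand{\sub}{\subseteq}
\newcommand{\ext}[2]{#1{}^\frown #2}
\newcommand{\U}{\mathscr U}
\newcommand{\PP}{\mathscr P}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\rest}{\restriction}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Uniqueness of Zapletal's forcing]{On infinite-dimensional compacta, $\sigma$-ideals and uniqueness of Zapletal's forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(dim)$ be the $\sigma$-ideal generated by finite-dimensional compacta. J.~Zapletal proved that the Borel sets of a Henderson compactum, taken modulo $I(dim)$, add a half-Cohen real but no Cohen real. He asked whether this forcing depends on the space, and whether dimension theory can be avoided. We shall show that all hereditarily strongly infinite-dimensional compacta yield one and the same complete Boolean algebra, that this algebra is homogeneous, and that it has a simple combinatorial description.

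The same algebra arises from every strongly infinite-dimensional compactum, with the $\sigma$-ideal generated by weakly infinite-dimensional compacta, and from every compactum without property $C$, with the $\sigma$-ideal generated by compact $C$-spaces. All these $\sigma$-ideals turn out to be homogeneous.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

This paper deals with two questions raised by Zapletal \cite{zap2} in connection with his solution of Fremlin's half-Cohen problem. It continues the study of the first of them, carried out by Pol \cite{p} and by Pol and Zakrzewski \cite{p-z}.

Throughout, a compactum is a compact metrizable space and $Bor(X)$ stands for the Borel subsets of $X$. The $\sigma$-ideal {\sl generated} by a family of compact sets in $X$ consists of the Borel sets covered by countably many members of the family. Such a $\sigma$-ideal $I$ is {\sl calibrated} if, after countably many compact members of $I$ are deleted from a compact set not in $I$, the remainder still contains a compact set not in $I$, cf.\ \cite{k-l-w}. The forcing associated with $I$ is $Bor(X)\setminus I$, ordered by inclusion; its Boolean completion is the completion of $Bor(X)/I$.

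A compactum $X$ is a {\sl $C$-space} if for any open covers $\U_0,\U_1,\ldots$ of $X$ there are disjoint open families $\mathscr V_n$ refining $\U_n$ such that $\bigcup_n\mathscr V_n$ covers $X$. If this holds for covers with at most two elements, $X$ is {\sl weakly infinite-dimensional}, and otherwise it is {\sl strongly infinite-dimensional}; this is a standard form of the definition by partitions, cf.\ \cite{fe}, \cite[Chapter 6]{E}. The finite-dimensional compacta, the compact $C$-spaces and the weakly infinite-dimensional compacta in $X$ generate, respectively, the $\sigma$-ideals
$$I(dim)\sub I(C)\sub I(wid).$$
An infinite-dimensional compactum is a {\sl Henderson compactum} if each of its closed subsets is zero-dimensional or infinite-dimensional, cf.\ \cite{he}. It is {\sl hereditarily strongly infinite-dimensional} if each of its closed subsets is zero-dimensional or strongly infinite-dimensional. By a theorem of Rubin \cite{ru}, compacta of the latter kind can be found in every strongly infinite-dimensional compactum.

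Zapletal \cite{zap2} showed that for a Henderson compactum $X$ the forcing $Bor(X)\setminus I(dim)$ adds no Cohen real, although it adds a {\sl half-Cohen real}, i.e., an element of $\baire$ agreeing infinitely often with each element of $\baire$ from the ground model. His Question 3.1 asks whether the forcing depends on the choice of the infinite-dimensional compactum. Pol and Zakrzewski \cite[Section 6.1]{p-z} proved that it does: a countable-dimensional compactum never gives the same forcing as a Henderson one. Their argument does not compare two Henderson compacta, or even two subcontinua of a single one. Question 3.2 of \cite{zap2} asks for a combinatorial construction, free of dimension theory, of a forcing with the same two properties. It was studied by Khomskii and Laguzzi \cite{k-l} and by Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'{\i}a \cite{g-n-r}, where it is reported as unsolved.

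\smallskip

To state the main result we need one more $\sigma$-ideal. Let $\Nb=\N\cup\{\infty\}$ be the one-point compactification of $\N$ and let $\Omega=\Nb^{\N}$. For an infinite $S\sub\N$, an {\sl $S$-predictor} is a sequence $\pi=(\pi_n)_{n\in S}$ of continuous functions $\pi_n:\Nb^{\,n}\to\N$; the term is borrowed from Blass \cite{bl}. Each $\pi_n$ is just a finite table, as for some $N$ it depends only on the arguments truncated at $N$. We let
$$[\pi]=\{z\in\Omega:\ z(n)=\pi_n(z|n)\ \text{for all } n\in S\}.$$
The $\sigma$-ideal $I(pred)$ is generated by the compact sets $K\sub\Omega$ such that for every infinite $S\sub\N$ there is an $S$-predictor $\pi$ with $K\cap[\pi]=\emptyset$.

\begin{theorem}\label{main}
The completion $\bH$ of the Boolean algebra $Bor(\Omega)/I(pred)$ is homogeneous. It is isomorphic to the completion of $Bor(X)/I$ in each of the following cases:
\begin{enumerate}
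\item[(i)] $X$ is a hereditarily strongly infinite-dimensional compactum and $I=I(dim)$,
\item[(ii)] $X$ is a strongly infinite-dimensional compactum and $I=I(wid)$,
\item[(iii)] $X$ is a compactum which is not a $C$-space and $I=I(C)$.
\end{enumerate}
\end{theorem}

By (i), among hereditarily strongly infinite-dimensional compacta the answer to Question 3.1 is opposite to the one in \cite{p-z}: the forcing depends neither on the space nor on the condition. Moreover, Zapletal's forcing itself has a description of the kind asked for in Question 3.2. For the $\sigma$-ideal $I(dim)$ on an arbitrary compactum, (iii) implies that $\bH$ appears below every Borel set not in $I(C)$, cf.\ Section \ref{cube}. The cases which remain open are listed in Section \ref{open}.

\smallskip

Following Zapletal \cite{zap}, a $\sigma$-ideal $I$ on $X$ is called {\sl homogeneous} if $X$ can be sent into any Borel set not in $I$ by a Borel map under which members of $I$ have preimages in $I$. On the Hilbert cube $I(dim)$ fails to be homogeneous, cf.\ \cite{p-z}. Part (ii) of the next theorem shows that the larger $\sigma$-ideals $I(C)$ and $I(wid)$ behave differently, while part (i) is the main step towards Theorem \ref{main}.

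\begin{theorem}\label{maps}
Let each of the pairs $(X,I)$, $(Y,J)$ be either $(\Omega,I(pred))$ or one of the pairs in Theorem \ref{main}, and let $E\in Bor(Y)\setminus J$.
\begin{enumerate}
\item[(i)] For any $B\in Bor(X)\setminus I$ there are copies of the irrationals $P\sub B$, $P'\sub E$ and a homeomorphism $h:P\to P'$ such that $P\notin I$ and, for $A\in Bor(P)$, $A\in I$ if and only if $h(A)\in J$.
\item[(ii)] There is a Borel map $f:X\to E$ with $f^{-1}(A)\in I$ for all $A\in J$. In particular, the $\sigma$-ideal $I$ is homogeneous.
\end{enumerate}
\end{theorem}

The topological fact behind these results is that any two compacta without property $C$ are linked by a non-trivial closed relation which preserves zero-dimensionality in both directions. Here and below, $p$ and $q$ are the projections of $X\times Y$ onto $X$ and $Y$.

\begin{theorem}\label{relation}
If compacta $X$ and $Y$ are not $C$-spaces, there is a compact set $R\sub X\times Y$ such that $p(R)$ and $q(R)$ are not $C$-spaces and, for every compact $A\sub R$, $p(A)$ is zero-dimensional if and only if $q(A)$ is zero-dimensional.
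\end{theorem}

The relation $R$ is a two-sided version of the classical constructions of Henderson compacta, cf.\ \cite{he}, \cite{r-s-w}, where the position of a point among countably many disjoint separators tells which set the point has to avoid. In our case the position of $x$ restricts $y$, and the position of $y$ restricts $x$. The new ingredient is a way to resolve this circularity without any fixed point theorem, and hence without any assumption on essential families in $X\times Y$. The passage from such relations to Boolean algebras uses Hurewicz systems, in a manner modelled on the treatment of measures in \cite[Sections 6.3 and 6.4]{p-z}.

In Section \ref{sec:2} we isolate a class of $\sigma$-ideals to which our arguments apply, and in Section \ref{sec:3} we check that it contains the $\sigma$-ideals of Theorem \ref{main}. Theorem \ref{relation} is proved in Section \ref{sec:4}, Theorem \ref{maps} in Sections \ref{sec:5} and \ref{sec:6}, and Theorem \ref{main} in Section \ref{sec:7}.

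\section{Preliminaries}\label{sec:2}

We let $\N=\{0,1,\ldots\}$. For $s\in\sk$, $|s|$ is the length of $s$ and $\ext si$ is $s$ followed by $i$. Each compactum carries a fixed metric, $B(x,r)$ is the open $r$-ball about $x$, and closures are taken in the ambient compactum. The empty set counts as zero-dimensional. A cluster point of a sequence is the limit of an infinite subsequence. For Boolean algebras we follow \cite{ko}; in particular, $\bA\rest a$ is the relative algebra below $a$.

Let $I$ be a $\sigma$-ideal on a compactum $X$, generated by compact sets, with $X\notin I$.

A {\sl test} is a sequence $D=(D_m)_{m\in\N}$ of pairwise disjoint open sets in $X$. A set {\sl passes} $D$ if it is disjoint from some $D_m$. It {\sl decides} $D$ if it is contained in some $D_m$ or disjoint from all of them. A sequence of tests $D^k=(D^k_m)_{m\in\N}$, $k\in\N$, is {\sl sufficient} for $I$ if each compact set passing all $D^k$ belongs to $I$. The idea of reading a half-Cohen real off a point by means of such families comes from \cite{zap2}.

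Let tests $D^k$ be given, and let $\PP_0,\PP_1,\ldots$ be families of non-empty compact subsets of a compact set $Z\sub X$, with $Z\in\PP_0$. An open set $V\sub X$ is {\sl $n$-removable} if each member of $\PP_n$ contains a member of $\PP_{n+1}$ disjoint from $V$. We call $(\PP_n)$ a {\sl ladder} on $Z$ if, for every $n$,
\begin{enumerate}
\item[(L1)] each compact set in $I$ is contained in an $n$-removable set,
\item[(L2)] for $k\leq n$, each member of $\PP_n$ contains a member of $\PP_{n+1}$ deciding $D^k$.
\end{enumerate}
Open subsets of $n$-removable sets, and in particular $\emptyset$, are $n$-removable. Therefore, using a countable base closed under finite unions, we can list $n$-removable sets $V^n_0,V^n_1,\ldots$ so that each compact set in $I$ lies in some $V^n_m$. We shall refer to $(V^n_m)$ as a {\sl list} for the ladder.

We shall say that $I$ is {\sl of Henderson type} if there is a sequence of tests, sufficient for $I$, with respect to which every compact set not in $I$ carries a ladder. Such a $\sigma$-ideal contains all singletons, since they pass every test.

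\begin{lemma}\label{calibration}
Every $\sigma$-ideal of Henderson type is calibrated.
\end{lemma}

\begin{proof}
Let $(\PP_n)$ be a ladder on $Z$ and let $K_0,K_1,\ldots$ be compact sets in $I$. Pick $(n+1)$-removable sets $V_n\supseteq K_n$ and let $L=Z\setminus\bigcup_nV_n$. If $L\in I$, there is a $0$-removable set $V\supseteq L$. We can then choose $Z\supseteq C_1\supseteq C_2\supseteq\ldots$ with $C_n\in\PP_n$, $C_1\cap V=\emptyset$ and $C_{n+2}\cap V_n=\emptyset$. The non-empty set $\bigcap_nC_n$ lies in $L\setminus V$, which is absurd. Hence $L\notin I$.
\end{proof}

For the rest of this section, $I$ is of Henderson type, with tests $D^k$. By a theorem of Solecki \cite{s1}, each $B\in Bor(X)\setminus I$ contains a $G_\delta$-set not in $I$. Deleting its relatively open subsets which belong to $I$, we get a non-empty $G_\delta$-set $G\sub B$ such that
\begin{enumerate}
\item[(1)] no non-empty relatively open subset of $G$ is in $I$.
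\end{enumerate}
Let us fix a complete metric $\rho$ on $G$. Adapting the notion used in \cite[Section 2]{p-z}, which goes back to Hurewicz \cite{hu} and Solecki \cite{s1}, we define a {\sl Hurewicz system} in $G$ as a collection of non-empty relatively open sets $U_s\sub G$, compact sets $L_s\sub\overline{U_s}$ and points $a_{s,i}\in L_s$, for $s\in\sk$ and $i\in\N$, such that
\begin{enumerate}
\item[(H1)] $L_s\notin I$, and each point of $L_s$ is a cluster point of both $(a_{s,2i})_i$ and $(a_{s,2i+1})_i$,
\item[(H2)] $U_{\ext si}\sub B(a_{s,i},\frac1{i+1})$, and the sets $\overline{U_{\ext si}}$, $i\in\N$, are pairwise disjoint and disjoint from $L_s$,
\item[(H3)] $\overline{U_{\ext si}}\cap G\sub U_s$, and $U_{\ext si}$ has $\rho$-diameter at most $2^{-|s|}$ and decides $D^{|s|}$.
\end{enumerate}
For $e\in\baire$, the set $\bigcap_nU_{e|n}$ consists of one point $x_e$, and $e\mapsto x_e$ is a homeomorphism of $\baire$ onto a $G_\delta$-set $P\sub G$, {\sl determined} by the system. By (H2) and (H3), the sets $L_s$ are pairwise disjoint and disjoint from $P$. For $C\sub P$ we let
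$$N_s(C)=\{i\in\N:\ C\cap U_{\ext si}\neq\emptyset\}.$$

\begin{lemma}\label{systems}
{\bf (A)} Let $s\in\sk$ and let $U_s$ be a non-empty relatively open set in $G$. There is a compact set $Z_s\sub\overline{U_s}$, not in $I$, such that for any compact $L_s\sub Z_s$ and any points $a_{s,i}\in L_s$ one can find non-empty relatively open sets $U_{\ext si}\sub G$ satisfying {\rm (H2)} and {\rm (H3)}.

\smallskip

{\bf (B)} If $P$ is determined by a Hurewicz system in $G$ and $C\sub P$, then
\begin{enumerate}
\item[(B1)] $\overline C\sub P\cup\bigcup_sL_s$, and $\overline C\cap L_s$ is the set of cluster points of $(a_{s,i})_{i\in N_s(C)}$,
\item[(B2)] $\overline C\in I$ if and only if $\overline C\cap L_s\in I$ for all $s$,
\item[(B3)] $P$ contains continuum many pairwise disjoint Borel sets not in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) By (1), $\overline{U_s}\notin I$ and $U_s$ has no isolated points. Lemma \ref{calibration} gives a compact set $Z_s\sub\overline{U_s}$, not in $I$, missing a countable dense subset of $U_s$. Given $L_s$ and $a_{s,i}$, we can pick distinct points $x_i\in(U_s\setminus L_s)\cap B(a_{s,i},\frac1{i+1})$. All cluster points of $(x_i)$ are in $L_s$, so each $x_i$ is at a positive distance from $L_s\cup\{x_j:j\neq i\}$. Sufficiently small neighbourhoods $O_i$ of $x_i$ in $G$ therefore meet all the requirements, except possibly the last one in (H3). If $O_i$ meets some $D^{|s|}_m$, we let $U_{\ext si}=O_i\cap D^{|s|}_m$ for one such $m$, and otherwise we let $U_{\ext si}=O_i$.

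\smallskip

(B) By (H2), the cluster points of $(a_{s,i})_{i\in N_s(C)}$ belong to $\overline C\cap L_s$. Also by (H2), each point of $\overline{C\cap U_s}$ is either such a cluster point or belongs to some $\overline{C\cap U_{\ext si}}$. Let $x\in\overline C$ and let us apply this alternative repeatedly, starting from $s=\emptyset$. Either for some $t$ the point $x$ is a cluster point of $(a_{t,i})_{i\in N_t(C)}$, or $x\in\bigcap_n\overline{U_{e|n}}=\{x_e\}$ for some $e\in\baire$. As $P$ and the sets $L_t$ are pairwise disjoint, this proves (B1).

A compact set $M\sub P$ is covered by finitely many sets $U_t$ with $|t|=k+1$. Each of them meets at most one $D^k_m$, cf.\ (H3), so $M$ passes $D^k$. Thus all compact subsets of $P$ are in $I$. If $\overline C\notin I$ but $\overline C\cap L_s\in I$ for all $s$, then Lemma \ref{calibration} and (B1) yield a compact subset of $P$ not in $I$. This proves the non-trivial implication in (B2).

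For (B3) we use the argument from \cite[Proposition 6.4.1]{p-z}. The sets
$$P_c=\{x_e:\ e(n)\equiv c(n)\ (\mathrm{mod}\ 2)\ \text{for all } n\},\qquad c\in2^{\N},$$
are closed in $P$ and pairwise disjoint. If $P_c\in I$, the Baire theorem gives a compact $K\in I$ containing a non-empty set $P_c\cap U_s$. Then $N_s(P_c\cap U_s)$ is the set of all even, or of all odd, numbers. By (B1) and (H1), $K$ contains $L_s\notin I$, a contradiction.
\end{proof}

\section{The $\sigma$-ideals $I(C)$, $I(wid)$ and $I(pred)$}\label{sec:3}

\begin{proposition}\label{examples}
The $\sigma$-ideal $I(pred)$ and the $\sigma$-ideals in Theorem \ref{main} are of Henderson type. In the cases {\rm (i)--(iii)} of that theorem, the tests can be chosen so that each compact set passing all of them is zero-dimensional.
\end{proposition}

On a hereditarily strongly infinite-dimensional compactum $I(dim)=I(wid)$. Hence case (i) is a special case of (ii), and it remains to consider the following two situations.

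\subsection{The $\sigma$-ideals $I(C)$ and $I(wid)$}

Let $I$ be one of these $\sigma$-ideals on a compactum $X$. Choose continuous functions $\varphi_k:X\to[0,1]$ such that for any distinct $x,y\in X$ there is $k$ with $\varphi_k(x)=0$ and $\varphi_k(y)=1$, and let
$$D^k_m=\varphi_k^{-1}\Bigl(\bigl(\tfrac1{m+2},\tfrac1{m+1}\bigr)\Bigr).$$
Any non-trivial continuum in $X$ is mapped onto $[0,1]$ by some $\varphi_k$, and then it meets all $D^k_m$. A compact set passing all $D^k$ thus contains no non-trivial continuum and is zero-dimensional, cf.\ \cite[Theorem 1.4.5]{E}. In particular, the tests are sufficient for $I$.

Given an open cover $\U$ of $X$, let us call a set {\sl $\U$-thin} if it is the union of a disjoint family of open sets in $X$, each contained in a member of $\U$. Open subsets of $\U$-thin sets and disjoint unions of $\U$-thin sets are $\U$-thin. Given open covers $\U_0,\U_1,\ldots$ of $X$ and an infinite $S\sub\N$, we call a compact set {\sl $S$-large} if it cannot be covered by $\U_n$-thin sets $V_n$, $n\in S$. Such sets are non-empty.

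Open covers of a closed set $K\sub X$ extend to open covers of $X$ with no more elements, and disjoint relatively open families in $K$ extend to disjoint open families in $X$. Therefore $K$ is a $C$-space (is weakly infinite-dimensional) if and only if it is not $\N$-large for any sequence of open covers of $X$ (with at most two elements, respectively).

Now let $Z\sub X$ be a compact set which is not a $C$-space, if $I=I(C)$, or which is strongly infinite-dimensional, if $I=I(wid)$. This applies to any compact set not in $I$. Let us fix covers $\U_n$, with at most two elements in the second case, for which $Z$ is $\N$-large. Then
\begin{enumerate}
\item[(1)] no compact set $K\in I$ is $S$-large for any infinite $S$.
\end{enumerate}
Indeed, $K$ is covered by generators $K_0,K_1,\ldots$ of $I$; we split $S$ into infinite sets $S^0,S^1,\ldots$ and cover $K_j$ by $\U_n$-thin sets with $n\in S^j$. In particular $Z\notin I$, so $X\notin I$ under the assumptions of Theorem \ref{main}.

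\begin{claim}\label{deciding}
Let $S$ be the union of disjoint infinite sets $S_0$ and $S_1$.
\begin{enumerate}
\item[(a)] Each compact $K\in I$ has an open neighbourhood $V$ such that $C\setminus V$ is $S_1$-large, whenever $C$ is $S$-large.
\item[(b)] For any test $D$, each $S$-large set $C$ contains a compact set which decides $D$ and is $S_0$-large or $S_1$-large.
\end{enumerate}
\end{claim}

\begin{proof}
If $C$ is $S$-large and $V$ is a union of $\U_n$-thin sets $V_n$, $n\in S_0$, then $C\setminus V$ is $S_1$-large. Together with (1), this gives (a).

For (b), let $F=C\setminus\bigcup_mD_m$. If $F$ is $S_0$-large, we are done. Otherwise $F$ is contained in a set $V$ as above. The $S_1$-large set $C\setminus V$ is then the union of the compact sets $C_m=(C\setminus V)\cap D_m$. Suppose that none of them is $S_1$-large, and let $C_m\sub\bigcup_{n\in S_1}V_{n,m}$, where $V_{n,m}$ is $\U_n$-thin. Since the sets $D_m$ are open and pairwise disjoint, $\bigcup_m(V_{n,m}\cap D_m)$ is $\U_n$-thin. These sets, for $n\in S_1$, cover $C\setminus V$, which is impossible. Hence some $C_m$ is $S_1$-large.
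\end{proof}

Let us fix infinite sets $S_\tau$, $\tau\in2^{<\N}$, such that $S_\emptyset=\N$ and $S_\tau$ is the disjoint union of $S_{\ext\tau0}$ and $S_{\ext\tau1}$. Let $\PP_n$ consist of the compact subsets of $Z$ which are $S_\tau$-large for some $\tau$ of length $n$. Claim \ref{deciding}(b) gives (L2). To get (L1), we apply Claim \ref{deciding}(a) to each of the $2^n$ sets $S_\tau$ with $|\tau|=n$ and intersect the resulting neighbourhoods of $K$. Thus $(\PP_n)$ is a ladder on $Z$.

\subsection{The $\sigma$-ideal $I(pred)$}

Let $D^k_m=\{z\in\Omega:z(k)=m\}$. If a compact set $K$ misses $D^k_{m_k}$ for every $k$, the constant functions $\pi_k\equiv m_k$ show that $K\in I(pred)$. So these tests are sufficient.

This time, a compact set is called {\sl $S$-large} if it meets $[\pi]$ for every $S$-predictor $\pi$. An $S$-large set is $S'$-large for each infinite $S'\sub S$. Predictors $\pi^j$ on pairwise disjoint sets combine into a predictor $\pi$ on their union, with $[\pi]=\bigcap_j[\pi^j]$. Hence (1) holds for $I=I(pred)$, by the same splitting argument. Each $[\pi]$ is non-empty, so $\Omega$ is $\N$-large and $\Omega\notin I(pred)$.

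A compact set $Z\notin I(pred)$ is $S_0$-large for some infinite $S_0$. Choose $S_0\supseteq S_1\supseteq\ldots$ with $S_n\setminus S_{n+1}$ infinite and $\min S_{n+1}>n$, and let $\PP_n$ consist of the $S_n$-large compact subsets of $Z$.

If $K\in I(pred)$ is compact, (1) gives an $(S_n\setminus S_{n+1})$-predictor $\pi$ with $K\cap[\pi]=\emptyset$. For $C\in\PP_n$ the set $C\cap[\pi]$ is $S_{n+1}$-large. Thus the open set $\Omega\setminus[\pi]$ is $n$-removable, and (L1) holds.

To check (L2), let $C\in\PP_n$. For $u\in\Nb^{\,n+1}$, the set $C_u=\{z\in C:z|(n+1)=u\}$ decides $D^0,\ldots,D^n$. Suppose that no $C_u$ is $S_{n+1}$-large, and pick $S_{n+1}$-predictors $\pi^u$ with $C_u\cap[\pi^u]=\emptyset$. The projection of $C\cap[\pi^u]$ to $\Nb^{\,n+1}$ is compact and misses $u$. By compactness, there are a partition of $\Nb^{\,n+1}$ into clopen sets $O_1,\ldots,O_r$ and $S_{n+1}$-predictors $\pi^1,\ldots,\pi^r$ such that no $z\in C\cap[\pi^i]$ has $z|(n+1)\in O_i$. Since $\min S_{n+1}>n$, we can define an $S_{n+1}$-predictor $\pi$ by letting $\pi_j(w)=\pi^i_j(w)$ whenever $w|(n+1)\in O_i$. Then $C\cap[\pi]=\emptyset$, although $C$ is $S_{n+1}$-large. This contradiction completes the proof of Proposition \ref{examples}.\qed

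\section{Proof of Theorem \ref{relation}}\label{sec:4}

From now on, until the end of Section \ref{sec:7}, $I$ and $J$ are arbitrary $\sigma$-ideals of Henderson type on compacta $X$ and $Y$, with tests $D^k$ and $E^k$, respectively. In view of Proposition \ref{examples}, this covers all cases of Theorems \ref{main} and \ref{maps}.

\begin{proposition}\label{key}
For any compact sets $Z\sub X$, $Z'\sub Y$ with $Z\notin I$, $Z'\notin J$, there is a compact set $R\sub Z\times Z'$ such that $p(R)\notin I$, $q(R)\notin J$, and for every compact $A\sub R$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $p(A)\in I$,
\item[(b)] $q(A)$ passes all tests $E^k$,
\item[(c)] $q(A)\in J$,
\item[(d)] $p(A)$ passes all tests $D^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\PP_n)$, $(\QQ_n)$ be ladders on $Z$, $Z'$, with lists $(V^n_m)$, $(W^n_m)$. We let $R$ be the set of $(x,y)\in Z\times Z'$ such that, for all $k$ and $m$,
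\begin{enumerate}
\item[(1)] if $y\in E^k_m$, then $x\notin V^{2k+2}_m$,
\item[(2)] if $x\in D^k_m$, then $y\notin W^{2k+2}_m$.
\end{enumerate}
The set $R$ is compact, being obtained from $Z\times Z'$ by deleting open rectangles.

Let $A\sub R$ be compact. If $p(A)\in I$, then for each $k$ there is $m$ with $p(A)\sub V^{2k+2}_m$, and $q(A)\cap E^k_m=\emptyset$ by (1). Thus (a) implies (b). Likewise, (c) implies (d), by (2). The tests being sufficient, (b) implies (c) and (d) implies (a).

It remains to show that $p(R)\notin I$, as this yields $q(R)\notin J$. Suppose that $p(R)\in I$, and let $V\supseteq p(R)$ be $0$-removable for the ladder $(\PP_n)$. We shall choose decreasing sequences of sets $C_n\in\PP_n$ and $C'_n\in\QQ_n$, $n\geq1$, starting from any $C_1\in\PP_1$ disjoint from $V$ and any $C'_1\in\QQ_1$.

Given $C_{2k+1}$ and $C'_{2k+1}$, we first use (L2) to get $C_{2k+2}$ deciding $D^k$ and $C'_{2k+2}$ deciding $E^k$. Next, we choose $C_{2k+3}$ and $C'_{2k+3}$ so that
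\begin{enumerate}
\item[(3)] if $C'_{2k+2}\sub E^k_m$, then $C_{2k+3}\cap V^{2k+2}_m=\emptyset$,
\item[(4)] if $C_{2k+2}\sub D^k_m$, then $C'_{2k+3}\cap W^{2k+2}_m=\emptyset$.
\end{enumerate}
This is possible, because each of these conditions concerns at most one $m$, and the sets to be avoided are $(2k+2)$-removable.

Pick $x\in\bigcap_nC_n$ and $y\in\bigcap_nC'_n$. If $y\in E^k_m$, then $C'_{2k+2}\sub E^k_m$, since this set contains $y$ and decides $E^k$. Hence (3) gives (1), and in the same way (4) gives (2). In effect, $(x,y)\in R$ and $x\notin V$, contrary to the choice of $V$.
\end{proof}

To get Theorem \ref{relation}, we apply Proposition \ref{key} to $Z=X$, $Z'=Y$ and the $\sigma$-ideals $I(C)$ on these spaces. Zero-dimensional compacta satisfy (a) and (c), and compacta satisfying (b) or (d) are zero-dimensional, cf.\ Proposition \ref{examples}.\qed

\section{Proof of Theorem \ref{maps} {\rm (i)}}\label{sec:5}

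Let us fix non-empty $G_\delta$-sets $G\sub B$ and $G'\sub E$ satisfying condition (1) of Section \ref{sec:2} for $I$ and $J$, respectively. We shall define simultaneously Hurewicz systems $U_s,L_s,a_{s,i}$ in $G$ and $U'_s,L'_s,a'_{s,i}$ in $G'$, starting from $U_\emptyset=G$ and $U'_\emptyset=G'$.

Given $U_s$ and $U'_s$, let $Z_s\sub\overline{U_s}$ and $Z'_s\sub\overline{U'_s}$ be provided by Lemma \ref{systems}(A), and let $R_s\sub Z_s\times Z'_s$ be provided by Proposition \ref{key}. We let
$$L_s=p(R_s),\qquad L'_s=q(R_s).$$
Next, we pick points $(a_{s,i},a'_{s,i})\in R_s$ so that both the even and the odd terms of this sequence cluster at every point of $R_s$. Then (H1) holds on both sides, and Lemma \ref{systems}(A) supplies the sets $U_{\ext si}$ and $U'_{\ext si}$.

Let $P\sub G$ and $P'\sub G'$ be determined by these systems. By (B3), $P\notin I$. Let $h:P\to P'$ be the homeomorphism taking the point of $\bigcap_nU_{e|n}$ to the point of $\bigcap_nU'_{e|n}$, for $e\in\baire$.

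\begin{claim}\label{closures}
For any $C\sub P$, $\overline C\in I$ if and only if $\overline{h(C)}\in J$.
\end{claim}

\begin{proof}
The set $C$ meets $U_{\ext si}$ exactly when $h(C)$ meets $U'_{\ext si}$. Let $A_s\sub R_s$ be the compact set of cluster points of the sequence $(a_{s,i},a'_{s,i})_{i\in N_s(C)}$. By compactness and (B1),
\begin{enumerate}
\item[(1)] $p(A_s)=\overline C\cap L_s$ and $q(A_s)=\overline{h(C)}\cap L'_s$.
\end{enumerate}
Proposition \ref{key} now shows that $\overline C\cap L_s\in I$ if and only if $\overline{h(C)}\cap L'_s\in J$. The claim follows from (B2), applied to both systems.
\end{proof}

A Borel set in $P$ belongs to $I$ if and only if it is a countable union of sets whose closures are in $I$, and the same is true for $P'$ and $J$. Hence, by Claim \ref{closures}, $h$ has the required property.\qed

\section{Proof of Theorem \ref{maps} {\rm (ii)}}\label{sec:6}

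Using Lemma \ref{systems}(A), we define a Hurewicz system $U_s,L_s,a_{s,i}$ for the $\sigma$-ideal $J$ in a $G_\delta$-subset of $E$. For each $s$ we fix a ladder on $L_s$, with a list $(W^{s,k}_m)$, and we consider the compact set
$$\Phi_s=(X\times L_s)\setminus\bigcup_{k,m}\bigl(D^k_m\times W^{s,k}_m\bigr).$$
For $x\in X$ and $K\sub Y$, let
$$\Phi_s[x]=\{y:(x,y)\in\Phi_s\},\qquad\Phi_s^{-1}[K]=\{x:\Phi_s[x]\cap K\neq\emptyset\}.$$
For each $k$, a point $x$ belongs to at most one $D^k_m$. Removing the corresponding sets $W^{s,k}_m$ one after another, we see that $\Phi_s[x]\neq\emptyset$. If $K\sub W^{s,k}_m$, then $\Phi_s^{-1}[K]$ misses $D^k_m$. Consequently,
\begin{enumerate}
\item[(1)] for any compact $K\in J$, $\Phi_s^{-1}[K]$ is a compact set in $I$.
\end{enumerate}

Let $\nu_n(x)=m+1$ if $x\in D^n_m$, and let $\nu_n(x)=1$ if $x\notin\bigcup_mD^n_m$. With each $x\in X$ we associate inductively a sequence $e_x\in\baire$. Given $s=e_x|n$, we let $e_x(n)$ be the least $i\geq\nu_n(x)$ with
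$$\dist(a_{s,i},\Phi_s[x])\leq 1/\nu_n(x).$$
Such $i$ exists by (H1). Finally, $f(x)$ is the point of $\bigcap_nU_{e_x|n}$. The functions $\nu_n$ are Borel and the sets $\{x:\dist(a_{s,i},\Phi_s[x])\leq r\}$ are closed, so $f:X\to E$ is a Borel map. By (H2),
\begin{enumerate}
\item[(2)] $\dist(f(x),\Phi_{e_x|n}[x])\leq2/\nu_n(x)$ for all $x$ and $n$.
\end{enumerate}
For any $s$ and $N\geq1$ there is $N'$ such that the points $a_{s,i}$, $N\leq i\leq N'$, form a $\frac1N$-net in $L_s$. If $e_x|n=s$ and $\nu_n(x)\leq N$, then $e_x(n)\leq N'$. By induction on $n$ it follows that
\begin{enumerate}
\item[(3)] on any set on which $\nu_0,\ldots,\nu_{n-1}$ are bounded, the function $x\mapsto e_x|n$ takes finitely many values.
\end{enumerate}

Since $J$ is generated by compact sets, the following claim ends the proof.

\begin{claim}
If $K\in J$ is compact and $C=f^{-1}(K)$, then $\overline C\in I$.
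\end{claim}

\begin{proof}
Otherwise, by (1) and Lemma \ref{calibration}, there is a compact set
$$M\sub\overline C\setminus\bigcup_s\Phi_s^{-1}[K],\qquad M\notin I.$$
The tests being sufficient, for some $k$ the set $M$ meets all $D^k_m$. These sets are open, so we can pick $x_m\in C\cap D^k_m$ with $\dist(x_m,M)\to0$. Then $\nu_k(x_m)=m+1$. Let $n\leq k$ be the least number for which the sequence $(\nu_n(x_m))_m$ is unbounded. Passing to a subsequence and using (3), we can assume that $\nu_n(x_m)\to\infty$, that $e_{x_m}|n$ is a fixed sequence $s$, and that
$$x_m\to x\in M,\qquad f(x_m)\to y\in K.$$
By (2), there are $y_m\in\Phi_s[x_m]$ converging to $y$. As $\Phi_s$ is closed, $(x,y)\in\Phi_s$. Thus $x\in M\cap\Phi_s^{-1}[K]$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:7}

Let $\bA$ and $\bB$ be the completions of $Bor(X)/I$ and $Bor(Y)/J$. We shall show that
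\begin{enumerate}
\item[(1)] $\bA\rest a$ is isomorphic to $\bB\rest b$ for all non-zero $a\in\bA$, $b\in\bB$.
\end{enumerate}
Applied to $(Y,J)=(\Omega,I(pred))$, this gives all assertions of the theorem, the homogeneity of $\bH$ being the case $(X,I)=(Y,J)$.

Both algebras have dense subsets of cardinality at most $\mathfrak c=2^{\aleph_0}$. By Lemma \ref{systems}, each non-zero element of either algebra has $\mathfrak c$ pairwise disjoint non-zero elements below it. The homeomorphism in Theorem \ref{maps}(i) induces an isomorphism of $Bor(P)/I$ onto $Bor(P')/J$, and hence
\begin{enumerate}
\item[(2)] below any non-zero $a\in\bA$ and $b\in\bB$ there are non-zero $a'$ and $b'$ with $\bA\rest a'\cong\bB\rest b'$.
\end{enumerate}

Let us fix non-zero $a$ and $b$. Let $a_\xi\leq a$, $\xi<\mathfrak c$, be pairwise disjoint and non-zero, and let $d_\xi$, $\xi<\mathfrak c$, list a dense set of non-zero elements of $\bB\rest b$. We choose $a'_\xi\leq a_\xi$ and $b_\xi\leq b$ by transfinite induction. If $r_\xi=d_\xi-\sum_{\eta<\xi}b_\eta$ is zero, we let $a'_\xi=0$ and $b_\xi=0$. Otherwise, we use (2) to pick non-zero $a'_\xi\leq a_\xi$ and $b_\xi\leq r_\xi$ with $\bA\rest a'_\xi\cong\bB\rest b_\xi$.

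The elements $b_\xi$ are pairwise disjoint. Their sum is $b$, because each $d_\xi$ meets some $b_\eta$ with $\eta\leq\xi$. Since the algebras are complete,
$$\bB\rest b\ \cong\ \prod_\xi\bB\rest b_\xi\ \cong\ \prod_\xi\bA\rest a'_\xi\ \cong\ \bA\rest\sum_\xi a'_\xi.$$
We have thus found an isomorphism $\varphi$ of $\bB\rest b$ onto a relative algebra of $\bA\rest a$. By symmetry, there is an isomorphism $\psi$ of $\bA\rest a$ onto a relative algebra of $\bB\rest b$.

It remains to use the standard Cantor--Bernstein argument. The monotone map $c\mapsto b-\psi(a-\varphi(c))$ of the complete lattice $\bB\rest b$ has a fixed point $c$. Then $\varphi$ maps $\bB\rest c$ onto $\bA\rest\varphi(c)$, and $\psi^{-1}$ maps $\bB\rest(b-c)$ onto $\bA\rest(a-\varphi(c))$. Together they give an isomorphism of $\bB\rest b$ onto $\bA\rest a$, which proves (1).\qed

\section{Comments}\label{sec:8}

\subsection{The $\sigma$-ideal $I(dim)$ on arbitrary compacta}\label{cube}

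The next proposition applies in particular to the Hilbert cube and, with $B=X$, to every strongly infinite-dimensional compactum.

\begin{proposition}
Let $X$ be a compactum and let $B\in Bor(X)\setminus I(C)$. Then $B$ contains a copy of the irrationals $P\notin I(dim)$ such that the completion of $Bor(P)/I(dim)$ is isomorphic to $\bH$.
\end{proposition}

\begin{proof}
Let $P$ be constructed as in Section \ref{sec:5}, for $Y=X$, $E=B$ and $I=J=I(C)$. Suppose that $F\sub P$ and $\overline F\in I(C)$. By (1) in Section \ref{sec:5} and Proposition \ref{key}, each $\overline F\cap L_s$ passes all tests, so it is zero-dimensional. By (B1), $\overline F$ is the union of a subset of $P$ and countably many zero-dimensional compacta. The sum and addition theorems \cite[1.3.1 and 1.5.10]{E} give $\dim\overline F\leq1$. Consequently, $I(dim)$ and $I(C)$ coincide on $Bor(P)$, and the assertion follows from Theorem \ref{main}.
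\end{proof}

\subsection{The half-Cohen real added by $\bH$}

The two properties of Zapletal's forcing can be read off $I(pred)$ directly. For $g\in\baire$ and $k\in\N$, the compact set
$$\{z\in\Omega:\ z(n)\neq g(n)\ \text{for all } n\geq k\}$$
is in $I(pred)$, as witnessed by constant predictors. The generic point of $\Omega$, with $\infty$ replaced by $0$, is therefore a half-Cohen real. The absence of Cohen reals is a consequence of calibration, cf.\ Lemma \ref{calibration} and \cite[Theorem 1.1(i)]{p-z}.

\subsection{The remaining cases}\label{open}

If no non-trivial continuum in a Henderson compactum $X$ is a $C$-space, then $I(dim)=I(C)$ on $X$. By Theorem \ref{main}(iii), the completion of $Bor(X)/I(dim)$ is then $\bH$. Our method does not cover Henderson compacta containing a non-trivial continuum with property $C$, and we do not know whether such spaces can yield another algebra.

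By \cite[Section 6.1]{p-z}, a countable-dimensional compactum not in $I(dim)$ always yields an algebra different from $\bH$. We do not know whether all such compacta yield the same one.

\end{document}
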